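\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\title[BT Operators without Liftings]{Local Beilinson-Tate Operators without Liftings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}
\renewcommand{\k}{\Bbbk}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
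\newcommand{\ga}{\gamma}
\newcommand{\bsi}{\boldsymbol{\sigma}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\bra}[1]{\langle #1 \rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\chr}{char}

\begin{document}

\begin{abstract}
Yekutieli attached a cubically decomposed ring of operators $\E(K)$ to every $n$-dimensional topological local field $K$ over a perfect field. His definition uses continuous liftings of the residue fields, and his main theorem says that the outcome does not depend on them.

We describe $\E(K)$ and its ideals using only the topology and the multiplication of $K$. This extends the construction to all base fields, and, with the loss of exactly one direction, to mixed characteristic. In equal characteristic we show that $\E(K)$ is maximal, and we determine precisely when it depends on the topology. We also prove Yekutieli's conjecture that the residue functional of $\E(K)$ is the continuous residue functional of $K$.
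\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $\k$ be a field, and let $P$ be the projection of $\k((t))$ onto $\k[[t]]$. Tate \cite{Ta} found that the residue of a form $f \, \d g$ is the trace of the operator $f \cdot [P, g]$, and that this trace is governed by a ring of operators with two distinguished ideals. Beilinson \cite{Be} identified the corresponding structure in dimension $n$. We recall it in the notation of \cite{Ye2}.

\begin{dfn} \label{dfn:cub}
An {\em $n$-dimensional cubically decomposed ring of operators} on a commutative $\k$-ring $A$ is a ring $E$, with $A \subset E \subset \End_\k(A)$, together with two-sided ideals $E_{i,j}$ for $1 \le i \le n$ and $j = 1, 2$. One requires that $E = E_{i,1} + E_{i,2}$ for all $i$, and that every element of $E_{\tr} := \bigcap_{i,j} E_{i,j}$ is finite potent, i.e.\ has a power of finite rank.
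\end{dfn}

Such data determine a residue functional $\Res^{\mathrm{BT}} : \Omega^n_{A/\k} \to \k$; see \cite{Be, Br1, Br2}.

Suppose $\k$ is perfect. An $n$-dimensional {\em topological local field} (TLF) over $\k$ is a field $K$ that is isomorphic, with its valuations and topology, to a field of iterated Laurent series $\k'((t_1, \ldots, t_n))$, with $\k'/\k$ finite. Given a system $\bsi$ of continuous liftings of the residue fields of $K$, Yekutieli used lattices to define a ring $\E_{\bsi}(K)$ and ideals $\E_{\bsi}(K)_{i,j}$. He proved that they are independent of $\bsi$, that they satisfy Definition \ref{dfn:cub}, and that the ring lies between the continuous differential operators $\DD^{\cont}_{K/\k}$ and the continuous operators $\End^{\cont}_\k(K)$. These are \cite[Theorems 0.1, 0.4 and 0.5]{Ye2}.

The introduction of \cite{Ye2} also has two conjectures. Conjecture 0.12 compares this ring with Beilinson's geometric ring. It was proved for reduced schemes by Braunling, Groechenig and Wolfson \cite{BGW1}. They identified $\E_{\bsi}(K)$ with the endomorphism ring of an $n$-Tate object built from $\bsi$, again for perfect $\k$. Conjecture 0.9 says that $\Res^{\mathrm{BT}}$ is the continuous residue functional of \cite{Ye1}. Braunling \cite{Br1, Br2} computed $\Res^{\mathrm{BT}}$ on Laurent polynomials, and Braunling and Wolfson \cite{BW} related it to the Grothendieck residue. As far as we know, the conjecture itself, which concerns all K\"ahler forms of $K$, has remained open for $n \ge 2$.

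{\em Our aim is to remove the liftings and the hypotheses on the base from this theory, to find its exact limits, and to prove the remaining conjecture.}

Let $\k$ be any field. A {\em generalized TLF} of dimension $n$ over $\k$ is a finite extension $K$ of $\k((t_1, \ldots, t_n))$, with the product topology. Every $n$-dimensional local field over $\k$ has such a topology, even when its residue fields cannot be lifted over $\k$.

Let $a \in K$ be topologically nilpotent. We call a set $S \subset K$ {\em $a$-bounded} if every neighborhood of $0$ contains $a^m S$ for $m \gg 0$. We prove that as $a$ varies, exactly $n+1$ classes of sets occur, and that they form a chain
\[ \mathcal{B}_0 \supsetneq \mathcal{B}_1 \supsetneq \cdots \supsetneq \mathcal{B}_n . \]
Fix a nonzero continuous functional $\lambda : K \to \k$. Every continuous operator $\phi$ has an adjoint $\phi^\dagger$ for the pairing $\lambda(xy)$.

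\begin{dfn} \label{dfn:E}
Let $\E(K)$ be the set of $\phi \in \End^{\cont}_\k(K)$ such that $\phi$ and $\phi^\dagger$ preserve each class $\mathcal{B}_i$. Such an operator belongs to $\E(K)_{i,1}$ if $\phi$ sends $\mathcal{B}_{i-1}$ into $\mathcal{B}_i$, and to $\E(K)_{i,2}$ if $\phi^\dagger$ does so.
\end{dfn}

\begin{thm} \label{thm:A}
Let $K$ be a generalized TLF of dimension $n \ge 1$ over an arbitrary field $\k$.
\begin{enumerate}
\item The data $(\E(K), \{\E(K)_{i,j}\})$ is an $n$-dimensional cubically decomposed ring of operators on $K$, and $\DD^{\cont}_{K/\k} \subset \E(K)$. Any product of $2n$ elements of $\E(K)_{\tr}$ has finite rank, and the number $2n$ is optimal.
\item This data is maximal, under inclusion of rings and of ideals, among the $n$-dimensional cubically decomposed rings of continuous operators on $K$.
\item If $\k$ is perfect and $K$ is a TLF, it equals $(\E_{\bsi}(K), \{\E_{\bsi}(K)_{i,j}\})$ for every system $\bsi$ of continuous liftings.
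\end{enumerate}
\end{thm}

See Theorems \ref{thm:cub}, \ref{thm:max} and \ref{thm:comp}, and Example \ref{exa:2n}. The three theorems of \cite{Ye2} quoted above follow from parts (1) and (3), and our proof does not use them.

The next result, Corollary \ref{cor:conj} below, is \cite[Conjecture 0.9]{Ye2}.

\begin{thm} \label{thm:B}
Let $K$ be an $n$-dimensional TLF over a perfect field $\k$. Then $\Res^{\mathrm{BT}}_{K/\k}$ is the composition of the canonical surjection $\Omega^n_{K/\k} \to \Omega^{n,\mathrm{sep}}_{K/\k}$ with the residue functional $\Res^{\mathrm{TLF}}_{K/\k}$ of \cite{Ye1}.
\end{thm}

The definition of $\E_{\bsi}(K)$ makes sense for an {\em algebraic} system of liftings, where no continuity is required. Each such system is continuous for exactly one TLF topology $\tau_{\bsi}$. The following theorem, proved in Section \ref{sec:top}, turns \cite[Theorem 0.1]{Ye2} into an equivalence.

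\begin{thm} \label{thm:C}
Let $K$ be an $n$-dimensional local field over a perfect field $\k$, with algebraic systems of liftings $\bsi$ and $\bsi'$. These conditions are equivalent.
\begin{enumerate}
\item[(i)] $\tau_{\bsi} = \tau_{\bsi'}$.
\item[(ii)] $\E_{\bsi}(K) = \E_{\bsi'}(K)$, and $\E_{\bsi}(K)_{i,j} = \E_{\bsi'}(K)_{i,j}$ for all $i,j$.
\item[(iii)] $\E_{\bsi}(K) \cap \E_{\bsi'}(K)$ contains a nonzero operator of finite rank.
\item[(iv)] The two rings give the same residue functional on $\Omega^n_{K/\k}$.
\end{enumerate}
\end{thm}

It remains to ask whether the topology can be dispensed with too. For perfect $\k$, Yekutieli \cite{Ye1} showed that it is unique in characteristic $p$, and not unique in characteristic $0$ when $n \ge 2$. The latter phenomenon persists for $n$-Tate structures \cite[Theorem 0.3]{BGW1}. In Section \ref{sec:top} we give the answer for every field.

\begin{thm} \label{thm:D}
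Let $K$ be an $n$-dimensional generalized TLF over a field $\k$, and let $G$ be the group of all $\k$-ring automorphisms of $K$.
\begin{enumerate}
\item Suppose $n \le 1$, or $\chr \k = p > 0$ and $[\k : \k^p] < \infty$. Then $K$ has only one topology making it an $n$-dimensional generalized TLF.
\item In all other cases $\bigcap_{g \in G} g \, \E(K) \, g^{-1} = K$, and there is no nonzero $G$-invariant functional on $\Omega^n_{K/\k}$. Hence every cubically decomposed ring of operators on $K$ that is stable under $G$, together with each of its ideals, has residue functional zero.
\end{enumerate}
\end{thm}

Definition \ref{dfn:E} also applies when $\k$ is a complete discretely valued field. The generalized TLFs over such fields, defined in Section \ref{sec:TLF}, include all local fields of mixed characteristic with finite last residue field.

\begin{thm} \label{thm:E}
Let $K$ be an $n$-dimensional generalized TLF over a complete discretely valued field $\k$, and let $\mathcal{B}_s$ be the class of sets bounded for a uniformizer of $\k$. Then $\E(K)_{s,1} = \E(K)_{s,2} = 0$, whereas $\E(K) = \E(K)_{i,1} + \E(K)_{i,2}$ for $i \ne s$. The intersection of the ideals with $i \ne s$ has a canonical trace. The resulting residue functional $\Omega^{n-1}_{K/\k} \to \k$ is given by the coefficient formula of Theorem \textup{\ref{thm:res}}.
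\end{thm}

This combines Theorem \ref{thm:cub}, Proposition \ref{prop:tr} and Theorem \ref{thm:res}.

Several ingredients come from earlier work. Describing the topology by supports is standard \cite{Zh, GO}. C\'amara \cite{Ca} studied the von Neumann bornology of a higher local field. The block matrices of Section \ref{sec:lat} are the concrete form of the ind-pro viewpoint of \cite{Os, BGW1, BGW2}, and \cite{BGW2} already shows that $E = E_{i,1} + E_{i,2}$ can fail for Tate objects in finite abelian groups. Our residue calculation starts from Braunling's commutator formula and extends his calculation for monomials. Section \ref{sec:top} develops two ideas of \cite{Ye1}: the use of Frobenius, and automorphisms obtained by moving a transcendence basis. We do not treat Beilinson's geometric ring over imperfect fields.

\section{Generalized Topological Local Fields} \label{sec:TLF}

We order $\Z^n$ lexicographically. Its standard basis is $e_1, \ldots, e_n$, and $\pr_i : \Z^n \to \Z^i$ is the projection to the first $i$ coordinates. We use two facts of Neumann \cite{Ne}.
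\begin{enumerate}
\item[(N1)] If $A, B \subset \Z^n$ are well-ordered, then so is $A + B$, and each of its elements is a sum in finitely many ways. In particular $A \cap (-B)$ is finite.
\item[(N2)] The monoid generated by a well-ordered set of nonnegative elements is well-ordered.
\end{enumerate}

The base field $\k$ carries a valuation $v$ and the corresponding topology. We treat two cases together.
\begin{itemize}
\item In the {\em geometric case} $v$ is trivial, and $I := \{1, \ldots, n\}$. The symbols $\al_s$ and $e_s$ below are then read as $0$.
\item In the {\em arithmetic case} $v$ is a complete discrete valuation with value group $\Z$. We fix $s \in \{1, \ldots, n\}$, put $I := \{1, \ldots, n\} \setminus \{s\}$, and let $t_s$ be a uniformizer of $\k$.
\end{itemize}
All operators and functionals are $\k$-linear.

Take variables $t_i$, $i \in I$. For $\al \in \Z^n$ let $\bar{\al} \in \Z^I$ be its restriction, and let $t^\al := \prod_{i=1}^n t_i^{\al_i}$. The {\em support} of a formal series $x = \sum_{\ga \in \Z^I} x_\ga t^\ga$ with coefficients in $\k$ is
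\[ \supp(x) := \{ \al \in \Z^n \mid v(x_{\bar{\al}}) \le \al_s \} . \]
The {\em standard field} $F$ consists of the series with well-ordered support. In the geometric case it is $\k((t_1, \ldots, t_n)) = \k((t_n)) \cdots ((t_1))$. In the arithmetic case it is the field
\[ \k\{\{t_n\}\} \cdots \{\{t_{s+1}\}\}((t_{s-1})) \cdots ((t_1)) \]
of \cite{Zh}. It is an $n$-dimensional local field, with rank $n$ valuation $\nu(x) := \min \supp(x)$. We have $\supp(1) = \N e_s$, $\supp(t^\al x) = \al + \supp(x)$, and
\[ \supp(x+y) \subset \supp(x) \cup \supp(y), \qquad \supp(xy) \subset \supp(x) + \supp(y) . \]

The subgroups
\[ U_A := \{ x \in F \mid 0 \notin \supp(x) + A \}, \qquad A \subset \Z^n \text{ well-ordered}, \]
are a basis of neighborhoods of $0$ for a Hausdorff topology on $F$. A subset of $\Z^n$ is well-ordered iff its first coordinates are bounded below and all its slices are well-ordered. So in the geometric case this is the topology of \cite{Ye2}. Multiplication by $y$ is continuous, because $y \, U_{A + \supp(y)} \subset U_A$. By (N1) every $x \in F$ is the sum of its series.

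Let $\ct(x) := x_0$ be the constant term, and let $\bra{x,y} := \ct(xy)$. Then
\begin{equation} \label{eqn:pair}
\begin{gathered}
\al \in \supp(x) \iff v \bra{t^{-\al}, x} \le 0 , \\
v \bra{x,y} \le 0 \implies 0 \in \supp(x) + \supp(y) .
\end{gathered}
\end{equation}

\begin{lem} \label{lem:dual}
The map $y \mapsto \bra{-,y}$ is a bijection from $F$ to the set of continuous functionals on $F$.
\end{lem}

\begin{proof}
The functional $\ct$ is continuous, and injectivity is clear. Given a continuous $\mu$, put $y := \sum_\ga \mu(t^{-\ga}) \, t^\ga$. Choose $A$ such that $v > 0$ on $\mu(U_A)$. If $\al \in \supp(y)$ then $v(\mu(t^{-\al})) \le 0$. Hence $t^{-\al} \notin U_A$, which means $\al \in A + \N e_s$. Thus $y \in F$. The functionals $\mu$ and $\bra{-,y}$ agree on monomials, so they are equal.
\end{proof}

\begin{dfn}
An $n$-dimensional {\em generalized TLF} over $\k$ is a field extension $K$ of $\k$ with a topology, satisfying this condition: there is a finite $\k$-ring homomorphism $F \to K$ from a standard field of dimension $n$, such that the topology is the product topology on $K \cong F^r$ for some (hence any) $F$-basis. Such a homomorphism is called a {\em presentation} of $K$.
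\end{dfn}

The presentation is not part of the structure.

\begin{prop}
\begin{enumerate}
\item A TLF over a perfect field is a generalized TLF.
\item Every $n$-dimensional local field $K$ over a field $\k$, in the sense of \cite[Definition 3.3]{Ye2}, has a topology making it a generalized TLF over $\k$.
\item Every $n$-dimensional local field of characteristic $0$ with finite last residue field has a topology making it a generalized TLF over a finite extension of $\Q_p$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is clear, and (3) is the classification theorem in \cite[Section 1.1]{Zh}. For (2), induction gives a finite homomorphism from $\bar{F} := \k((t_2, \ldots, t_n))$ to the first residue field $\kk_1(K)$. The extension $\bar{F}/\k$ is separable: in characteristic $p$, comparing coefficients shows that it is linearly disjoint from $\k^{1/p}$. So it is formally smooth \cite[Theorem 26.9]{Ma}, and the homomorphism lifts to the first valuation ring $\OO_1(K)$. Sending $t_1$ to a uniformizer makes $\OO_1(K)$ finite over $\bar{F}[[t_1]]$.
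\end{proof}

From now on $K$ is an $n$-dimensional generalized TLF, and we fix a presentation and a basis, so that $K = F^r$. The support of a vector, or of a set of vectors, is the union of the supports of all the coordinates. The sets $U_A \subset K$ are defined as before. Since multiplication is $F$-bilinear, there is a well-ordered set $A_0$ such that
\begin{equation} \label{eqn:mult}
\supp(xy) \subset \supp(x) + \supp(y) + A_0 \quad \text{for all } x, y \in K .
\end{equation}

We extend $\bra{-,-}$ to $F^r$ by summing over the coordinates. By Lemma \ref{lem:dual}, the continuous functionals on $K$ are the maps $\ct \circ \, \ell$ with $\ell \in \operatorname{Hom}_F(K,F)$. They form a $K$-module of rank $1$. For a generator $\lambda$ there is a matrix $H \in \operatorname{GL}_r(F)$ such that
\begin{equation} \label{eqn:H}
\lambda(xy) = \bra{x, Hy} .
\end{equation}
If $\phi$ is a continuous operator, the equation $\lambda(\phi(x) \, y) = \lambda(x \, \phi^\dagger(y))$ therefore defines an operator $\phi^\dagger$.

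\section{Bounded Sets}

For $0 \le i \le n$ we write $i^* := n + 1 - i$.

\begin{dfn}
\begin{enumerate}
\item A set $A \subset \Z^n$ is {\em bounded of level $i$} if $\pr_i(A)$ is well-ordered. Let $\mathcal{B}_i$ be the class of subsets of $K$ whose support is bounded of level $i$.
\item A sequence $\al = (\al(m))_{m \in \N}$ in $\Z^n$ is {\em pure of type $i^*$} (resp.\ {\em of type $-i^*$}) if its first $i-1$ coordinates are constant and its $i$-th coordinate is strictly increasing (resp.\ decreasing). A constant sequence is pure of type $0$.
\end{enumerate}
\end{dfn}

Types range over $\{-n, \ldots, n\}$. Every sequence has a pure subsequence, and a subsequence of a pure sequence has the same type. Hence
\begin{equation} \label{eqn:type}
A \text{ is bounded of level } i \iff A \text{ contains no pure sequence of type} \le -i^* .
\end{equation}
The class $\mathcal{B}_0$ consists of all sets. The inclusions $\mathcal{B}_i \subset \mathcal{B}_{i-1}$ are strict, as the set $\{t_i^{-m}\}_{m \in \N}$ shows.

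The valuation $\nu_i := \pr_i \circ \, \nu$ of $F$ is a composite of complete discrete valuations, so it is henselian. Thus $\nu$ extends uniquely to $K$, with values in $\Q^n$, and the valuation ring of $\nu_i$ in $K$ is integral over its valuation ring in $F$.

\begin{lem} \label{lem:bdd}
\begin{enumerate}
\item The class $\mathcal{B}_i$ is closed under sums and products of two sets, and under $F$-linear maps.
\item If $y_m \to 0$ in $K$, then $\{y_m\} \in \mathcal{B}_n$.
\item If $\nu_i(u) \ge 0$, then $\{u^m\}_{m \in \N} \in \mathcal{B}_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Use (N1) and (\ref{eqn:mult}).

(2) Otherwise $\bigcup_m \supp(y_m)$ contains a strictly decreasing sequence. Its set of terms is $-A$ for an infinite well-ordered set $A$. Each $\supp(y_m)$ meets $-A$ in a finite set, and this set is empty as soon as $y_m \in U_A$. This is a contradiction.

(3) The element $u$ is a root of a monic polynomial of some degree $q$, whose coefficients $c_l \in F$ satisfy $\nu_i(c_l) \ge 0$. The sets $\pr_i(\supp(c_l))$ and $\pr_i(\supp(1))$ are well-ordered and nonnegative. By (N2), the subring $R$ generated by the $c_l$ is in $\mathcal{B}_i$. All powers of $u$ lie in $R + Ru + \cdots + Ru^{q-1}$.
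\end{proof}

If $a \ne 0$ and $\nu(a) > 0$, the {\em level} of $a$ is the position of the first nonzero coordinate of $\nu(a)$. The level of $0$ is $0$.

\begin{thm} \label{thm:bdd}
An element $a \in K$ is topologically nilpotent iff $a = 0$ or $\nu(a) > 0$. If its level is $i$, then a set $S$ is $a$-bounded iff $S \in \mathcal{B}_i$.
\end{thm}

\begin{proof}
The case $a = 0$ is trivial. Suppose $\nu(a) \le 0$. By Lemma \ref{lem:bdd}(3) the support $B$ of $\{a^{-m}\}$ is well-ordered, and $a^{-m} U_{A + B + A_0} \subset U_A$ for all $A$ and $m$. If $a^m \to 0$, we would get $1 \in U_A$ for all $A$. So $a$ is not topologically nilpotent.

Now let $a$ have level $i \ge 1$. There are positive integers $q, q'$ such that $a^q = u \, t_i^{q'}$ with $\nu_i(u) = 0$. By Lemma \ref{lem:bdd}(3), the set $u^{\Z}$ of all powers of $u$ is in $\mathcal{B}_i$.

Assume $S \in \mathcal{B}_i$. Then $S' := u^{\Z} S \in \mathcal{B}_i$. For a well-ordered $A$, the set $\pr_i(\supp(S') + A)$ is well-ordered. So $-m e_i \notin \supp(S') + A$ for $m \gg 0$, which says that $t_i^m S' \subset U_A$. Therefore $a^{qm} S \to 0$. Multiplying by $a, \ldots, a^{q-1}$ we get $a^m S \to 0$. Taking $S = \{1\}$ shows that $a$ is topologically nilpotent.

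Assume that $S$ is $a$-bounded but not in $\mathcal{B}_i$. By (\ref{eqn:type}) there are $x_m \in S$ and $\al(m) \in \supp(x_m)$, with $\al$ pure of type $\le -i^*$. Passing to a subsequence, we may assume that the first nonconstant coordinate of $\al$ drops by more than $q'$ at each step. Then $\pr_i(\al(m) + q' m e_i)$ is strictly decreasing, so $\{t_i^{q'm} x_m\} \notin \mathcal{B}_i$. But $t_i^{q'm} x_m = u^{-m} \cdot a^{qm} x_m$ and $a^{qm} x_m \to 0$. This contradicts Lemma \ref{lem:bdd}.
\end{proof}

\begin{cor} \label{cor:intr}
The number $n$, the classes $\mathcal{B}_i$, and the index $s$ in the arithmetic case, do not depend on the presentation.
\end{cor}

\begin{proof}
The $\mathcal{B}_i$ are the classes of $a$-bounded sets, listed in decreasing order. The class $\mathcal{B}_s$ is the one attached to a uniformizer of $\k$.
\end{proof}

\section{BT Operators}

By Corollary \ref{cor:intr}, Definition \ref{dfn:E} makes sense in both the geometric and the arithmetic case. Changing $\lambda$ conjugates $\phi^\dagger$ by an element of $K^\times$, so this choice does not matter. By (\ref{eqn:H}) and Lemma \ref{lem:bdd}(1) we may equally well take adjoints for the pairing $\bra{-,-}$ on $F^r$, and we do so from now on. Hence
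\begin{equation} \label{eqn:mat}
\E(K) = \Mat_r(\E(F)), \qquad \E(K)_{i,j} = \Mat_r(\E(F)_{i,j}) .
\end{equation}
We put $\E(K)_{\tr} := \bigcap_{i \in I} \bigl( \E(K)_{i,1} \cap \E(K)_{i,2} \bigr)$.

Let $\phi$ be an operator on $F$ that has an adjoint. Define
\[ R(\phi) := \{ (\al, \be) \in \Z^n \times \Z^n \mid \al \in \supp(\phi(t^\be)) \} . \]
By (\ref{eqn:pair}), $(\al,\be) \in R(\phi)$ iff $(-\be,-\al) \in R(\phi^\dagger)$. A sequence $(\al,\be)$ in $R(\phi)$ is called pure if both $\al$ and $\be$ are pure.

\begin{lem} \label{lem:crit}
Let $\phi$ be an operator on $F$ that has an adjoint.
\begin{enumerate}
\item $\phi \in \E(F)$ iff $\type(\al) \ge \type(\be)$ for all pure sequences $(\al,\be)$ in $R(\phi)$.
\item Let $\phi \in \E(F)$. Then $\phi \in \E(F)_{i,j}$ iff $R(\phi)$ contains no pure sequence with $\type(\al) = \type(\be) = (-1)^j \, i^*$.
\end{enumerate}
\end{lem}

\begin{proof}
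First we show that $\phi$ is continuous whenever $\phi^\dagger$ preserves $\mathcal{B}_n$. Given a well-ordered $A$, the support $A'$ of $\{\phi^\dagger(t^\al)\}_{\al \in A}$ is then well-ordered. For $x \in U_{A'}$ and $\al \in A$ we have $v \bra{t^\al, \phi(x)} = v \bra{\phi^\dagger(t^\al), x} > 0$. So $\phi(U_{A'}) \subset U_A$.

For $B \subset \Z^n$, let $R(B)$ be the support of $\{\phi(t^\be)\}_{\be \in B}$. Suppose $\al \in \supp(\phi(x))$. Then $v \bra{\phi^\dagger(t^{-\al}), x} \le 0$, so there is $\be \in \supp(x)$ with $(-\be,-\al) \in R(\phi^\dagger)$. Thus $\supp(\phi(x)) \subset R(\supp(x))$. It follows that $\phi$ sends $\mathcal{B}_h$ into $\mathcal{B}_i$ iff $R(B)$ is bounded of level $i$ whenever $B$ is bounded of level $h$. By (\ref{eqn:type}), this holds iff $R(\phi)$ has no pure sequence with
\[ \type(\al) \le -i^* \quad \text{and} \quad \type(\be) > -h^* . \]

Taking $h = i$ for all $i$ excludes exactly the sequences with $\type(\al) < \type(\be)$ and $\type(\al) < 0$. The same condition on $\phi^\dagger$ excludes those with $\type(\al) < \type(\be)$ and $\type(\be) > 0$. This proves (1). Taking $h = i-1$, for $\phi$ and for $\phi^\dagger$, proves (2).
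\end{proof}

For $i \in I$ let $P_i$ be the operator on $K = F^r$ that keeps the terms $x_\ga t^\ga$ with $\ga_i \ge 0$ and deletes the others. These are commuting idempotents.

\begin{thm} \label{thm:cub}
\begin{enumerate}
\item $\E(K)$ is a ring containing $\DD^{\cont}_{K/\k}$, and the $\E(K)_{i,j}$ are two-sided ideals.
\item For $i \in I$ we have $P_i \in \E(K)_{i,1}$ and $1 - P_i \in \E(K)_{i,2}$.
\item In the arithmetic case $\E(K)_{s,1} = \E(K)_{s,2} = 0$.
\item In the geometric case, any product of $2n$ elements of $\E(K)_{\tr}$ has finite rank.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The assertions on sums and products follow directly from the definition. The matrix entries of a continuous differential operator on $K$ are continuous differential operators $\phi$ on $F$. On Laurent polynomials, such a $\phi$ is a finite $F$-linear combination of the divided derivatives $t^\ga \mapsto \binom{\ga}{\mu} t^{\ga - \mu}$. So there is a well-ordered set containing $\al - \be$ for all $(\al,\be) \in R(\phi)$. For a pure sequence with $\type(\al) < \type(\be)$, the difference $\al - \be$ would be strictly decreasing. Hence $\phi \in \E(F)$ by Lemma \ref{lem:crit}.

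(2) The operators $P_i$ and $1 - P_i$ and their adjoints shrink supports, so they are in $\E(K)$. The images of $P_i$ and of $(1 - P_i)^\dagger$ are supported in $\{\al_i \ge 0\}$. A subset of $\{\al_i \ge 0\}$ that is bounded of level $i-1$ is bounded of level $i$.

(3) For $x \in K$ the line $\k x$ is in $\mathcal{B}_{s-1}$. It is in $\mathcal{B}_s$ only if $x = 0$, because $t_s^m \k x = \k x$. So an operator sending $\mathcal{B}_{s-1}$ into $\mathcal{B}_s$ is zero.

(4) Write the product as $\chi \psi$, where $\chi$ and $\psi$ have $n$ factors each. Each factor, and its adjoint, sends $\mathcal{B}_{i-1}$ into $\mathcal{B}_i$ for all $i$. So the supports $A$ of $\psi(K)$ and $A'$ of $\chi^\dagger(K)$ are well-ordered. By (\ref{eqn:pair}), $\chi$ vanishes on $U_{A'}$. Since $A \cap (-A')$ is finite, $\psi(K) \cap U_{A'}$ has finite codimension in $\psi(K)$.
\end{proof}

For the rest of this section we are in the geometric case, with $n \ge 1$.

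\begin{exa} \label{exa:2n}
Define $\phi$ on $F$ term by term, by the rule
\[ t_1^{-m} \mapsto t_2^{-m} \mapsto \cdots \mapsto t_n^{-m} \mapsto t_n^{m} \mapsto \cdots \mapsto t_2^{m} \mapsto t_1^{m} \mapsto 0 \qquad (m \ge 1), \]
with all other monomials sent to $0$. This operator is self-adjoint, and every nonconstant pure sequence in $R(\phi)$ has $\type(\al) > \type(\be)$. So $\phi \in \E(F)_{\tr}$, yet $\phi^{2n-1}$ has infinite rank. By (\ref{eqn:mat}) the number $2n$ is optimal for every $K$.
\end{exa}

\begin{lem} \label{lem:max}
Let $\phi$ be an operator on $F$ that has an adjoint. Let $(\al,\be)$ be a nonconstant pure sequence in $R(\phi)$ with $\type(\al) \le \type(\be)$. Then there is $\psi \in \E(F)$ such that neither $\phi\psi$ nor $\psi\phi$ is finite potent, and every nonconstant pure sequence in $R(\psi)$ has types $(\type(\be), \type(\al))$.
\end{lem}

\begin{proof}
An operator has finite rank iff its adjoint does, so the statement is symmetric under adjoints. We may thus assume that $\type(\al) < 0$. Then every well-ordered set contains only finitely many $\al(m)$. In particular $\be$ is not constant. After passing to a subsequence, we may assume that $\al(m) \notin \supp(\phi(t^{\be(l)}))$ for $m > l$.

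Put $\psi(x) := \sum_m x_{\al(m)} \, t^{\be(m)}$, which is a finite sum. Its adjoint is $y \mapsto \sum_m y_{-\be(m)} \, t^{-\al(m)}$, and $R(\psi) = \{(\be(m), \al(m))\}$. This gives the claim on types, and $\psi \in \E(F)$ by Lemma \ref{lem:crit}. The operator $\psi\phi$ preserves the span of the $t^{\be(m)}$, and acts there by a triangular matrix with nonzero diagonal entries. So it is not finite potent. Neither is $\phi\psi$, since $(\psi\phi)^{q+1} = \psi (\phi\psi)^q \phi$.
\end{proof}

\begin{thm} \label{thm:max}
Let $(E, \{E_{i,j}\})$ be an $n$-dimensional cubically decomposed ring of operators on $K$, with $\E(K) \subset E \subset \End^{\cont}_\k(K)$ and $\E(K)_{i,j} \subset E_{i,j}$. Then $E = \E(K)$ and $E_{i,j} = \E(K)_{i,j}$.
\end{thm}

\begin{proof}
Since $E$ contains the matrix units, we may assume that $K = F$. Suppose $\phi \in E \setminus \E(F)$. Then $R(\phi)$ has a pure sequence with $\type(\al) < \type(\be)$. The operator $\psi$ of Lemma \ref{lem:max} lies in $\E(F)_{\tr}$, by Lemma \ref{lem:crit}(2). So $\phi\psi \in E_{\tr}$, although it is not finite potent.

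Now suppose $\phi \in E_{i,j} \setminus \E(F)_{i,j}$. Then $R(\phi)$ has a pure sequence with both types equal to $(-1)^j i^*$. The corresponding $\psi$ lies in $\E(F)_{i',j'}$ for all $(i',j') \ne (i,j)$. Again $\phi\psi \in E_{\tr}$, a contradiction.
\end{proof}

\section{Lattices and Liftings} \label{sec:lat}

In this section we are in the geometric case. For $n \ge 1$ write $t := t_1$, $F = \bar{F}((t))$ and $O := \bar{F}[[t]]$. The {\em blocks} of an operator $\phi$ on $F$ are the operators $\phi_{a,b}$ on $\bar{F}$ defined by $\phi(x t^b) = \sum_a \phi_{a,b}(x) \, t^a$. Consider the following condition.
\begin{enumerate}
\item[(L)] For every $b$ there is $a$, and for every $a$ there is $b$, such that $\phi(t^b O) \subset t^a O$.
\end{enumerate}

\begin{lem} \label{lem:block}
An operator $\phi$ is in $\E(F)$ iff it satisfies \textup{(L)} and all its blocks are in $\E(\bar{F})$. In that case:
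\begin{enumerate}
\item $\phi \in \E(F)_{1,1}$ iff $\phi(F) \subset t^a O$ for some $a$.
\item $\phi \in \E(F)_{1,2}$ iff $\phi(t^b O) = 0$ for some $b$.
\item For $i \ge 2$, $\phi \in \E(F)_{i,j}$ iff all its blocks are in $\E(\bar{F})_{i-1,j}$.
\end{enumerate}
\end{lem}

\begin{proof}
A set is in $\mathcal{B}_1$ iff it lies in some $t^a O$, and the orthogonal of $t^a O$ is $t^{1-a} O$. So every $\phi \in \E(F)$ satisfies (L), (1) and (2). The block $\phi_{a,b}$ has adjoint $(\phi^\dagger)_{-b,-a}$, and $R(\phi_{a,b})$ is the slice of $R(\phi)$ with first coordinates $(a,b)$. Deleting a constant first coordinate does not change the type of a pure sequence. By Lemma \ref{lem:crit}, the blocks are in $\E(\bar{F})$ and (3) holds.

Conversely, assume (L), and that the blocks are in $\E(\bar{F})$. By (L), each quadrant $\{a \le a_0, \, b \ge b_0\}$ contains only finitely many nonzero blocks, and $\phi(\sum_b x_b t^b) = \sum_{a,b} \phi_{a,b}(x_b) \, t^a$. The array $((\phi_{-b,-a})^\dagger)_{a,b}$ has the same finiteness property, and it defines an adjoint of $\phi$. Suppose $(\al,\be)$ is a pure sequence in $R(\phi)$ with $\type(\al) < \type(\be)$. Then $\al_1$ is bounded above and $\be_1$ is bounded below. By the finiteness property both are constant. So the sequence comes from a single block, contradicting Lemma \ref{lem:crit} for $\bar{F}$.
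\end{proof}

For the rest of the section $\k$ is perfect, and $K$ is an $n$-dimensional local field over $\k$, with valuation rings $\OO_i(K)$, residue fields $\kk_i(K)$, and $\k' := \kk_n(K)$. An {\em algebraic system of liftings} $\bsi$ is a sequence of $\k$-ring sections $\sigma_i : \kk_i(K) \to \OO_i(K)$. We use \cite[Theorem 3.16]{Ye2}: if $K$ is a TLF and $(a_1, \ldots, a_n)$ is a system of uniformizers, then the unique lifting of $\k'$ extends to a unique isomorphism of TLFs $\k'((t_1, \ldots, t_n)) \to K$ with $t_i \mapsto a_i$. It is called a {\em parametrization}.

\begin{lem} \label{lem:tau}
There is a unique TLF topology $\tau_{\bsi}$ on $K$ for which $\bsi$ is continuous. It has a parametrization that carries the standard liftings to $\bsi$.
\end{lem}

\begin{proof}
The lifting $\sigma_i$ and a uniformizer of $\OO_i(K)$ give an isomorphism $\kk_i(K)((t_i)) \cong \kk_{i-1}(K)$. Composing these we get an isomorphism $f : \k'((t_1, \ldots, t_n)) \to K$ that carries the standard liftings to $\bsi$. Let $\tau_{\bsi}$ be the transported topology.

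Suppose $\bsi$ is continuous for a TLF topology $\tau$, and let $f'$ be the parametrization for $\tau$ with $f'(t_i) = f(t_i)$. We prove that $f = f'$ by induction on $n$. By induction they induce the same map $\bar{f}$ on first residue fields. On $\k'((t_2, \ldots, t_n))$ we have $f = \sigma_1 \circ \bar{f}$. So $f$ and $f'$ are both continuous there for $\tau$, and they agree on Laurent polynomials. Hence they agree on this subfield. Both are $t_1$-adically continuous, so $f = f'$.
\end{proof}

Let us recall \cite[Definitions 4.5 and 4.14]{Ye2}. Let $\phi : M_1 \to M_2$ be an operator between finite $K$-modules, and let $L_l \subset M_l$ be $\OO_1(K)$-lattices. A {\em $\phi$-refinement} of $(L_1, L_2)$ is a pair of lattices $L_1' \subset L_1$ and $L_2' \supset L_2$ with $\phi(L_1') \subset L_2$ and $\phi(L_1) \subset L_2'$. It induces an operator $\bar{\phi} : L_1/L_1' \to L_2'/L_2$, and these quotients are $\kk_1(K)$-modules through $\sigma_1$.

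For $n = 0$ every operator belongs to $\E_{\bsi}(M_1,M_2)$. For $n \ge 1$, $\phi$ belongs to it if every pair has a $\phi$-refinement, and every $\bar{\phi}$ belongs to the corresponding set in dimension $n-1$. Such a $\phi$ has index $(1,1)$ if its image lies in a lattice, and index $(1,2)$ if it kills a lattice. It has index $(i,j)$, for $i \ge 2$, if every $\bar{\phi}$ has index $(i-1,j)$. Taking $M_1 = M_2 = K$ gives $\E_{\bsi}(K)$ and $\E_{\bsi}(K)_{i,j}$.

\begin{thm} \label{thm:comp}
Give $K$ the topology $\tau_{\bsi}$. Then $\E_{\bsi}(K) = \E(K)$, and $\E_{\bsi}(K)_{i,j} = \E(K)_{i,j}$ for all $i,j$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:tau} we may assume that $K = \k'((t_1, \ldots, t_n)) \supset F$, with the standard liftings. We prove by induction on $n$ that $\phi \in \E_{\bsi}(M_1,M_2)$ iff its matrix in $F$-bases has entries in $\E(F)$, and likewise for each index $(i,j)$. The latter conditions do not depend on the bases. The case $n = 0$ is trivial.

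For $n \ge 1$, choose $F$-bases that are $O$-bases of $\OO_1(K)$-lattices. Call the lattices $t^b O^{r_l} \subset M_l$ standard. Every lattice lies between two standard ones. So the existence of $\phi$-refinements is equivalent to (L) for all entries of $\phi$. Assume this holds.

For a refinement in which all four lattices are standard, $\bar{\phi}$ is a finite matrix of blocks, and every block occurs in such a matrix. Given an arbitrary refinement, choose standard lattices $N_1 \supset L_1$ and $N_2 \subset L_2$. Then choose a standard refinement of $(N_1,N_2)$ with $N_1' \subset L_1'$ and $N_2' \supset L_2'$. The operator $\bar{\phi}$ is the composition
\[ L_1/L_1' \to L_1/N_1' \subset N_1/N_1' \xrightarrow{\ \phi \ } N_2'/N_2 \twoheadrightarrow N_2'/L_2 \to L_2'/L_2 , \]
where the first arrow is an $\bar{F}$-linear section and the last is an $\bar{F}$-linear retraction. Hence all the $\bar{\phi}$ have entries in $\E(\bar{F})$, or in $\E(\bar{F})_{i-1,j}$, iff all blocks of $\phi$ lie there. The induction hypothesis and Lemma \ref{lem:block} finish the proof.
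\end{proof}

\section{Traces and Residues}

Here $K = F^r$ is any generalized TLF, geometric or arithmetic. For an operator $\phi$ on $F$ and $\ga, \delta \in \Z^I$, let $\phi[\ga,\delta] \in \k$ be the coefficient of $t^\ga$ in $\phi(t^\delta)$. A family in $\k$ is {\em summable} if for each $N$ only finitely many members have $v \le N$. In the geometric case this means that almost all members vanish.

\begin{lem} \label{lem:sum}
If $\phi \in \E(F)_{\tr}$ and $\psi \in \E(F)$, the family $\{ \phi[\ga,\delta] \, \psi[\delta,\ga] \}_{\ga,\delta}$ is summable.
\end{lem}

\begin{proof}
We may rescale $\psi$, so it suffices to treat $N = 0$. Suppose $v(\phi[\ga,\delta] \, \psi[\delta,\ga]) \le 0$. Lift $\ga, \delta$ to $\al, \be \in \Z^n$ with $\al_s = 0$ and $\be_s = -v(\phi[\ga,\delta])$. Then $(\al,\be) \in R(\phi)$ and $(\be,\al) \in R(\psi)$.

Infinitely many such pairs would yield a nonconstant pure sequence. By Lemma \ref{lem:crit}(1), applied to $\phi$ and to $\psi$, its two types are equal, say to $\pm i^*$. Since $\al_s = 0$ we have $i \in I$. This contradicts Lemma \ref{lem:crit}(2).
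\end{proof}

Taking $\psi = 1$, we can define $\Tr(\phi) := \sum_\ga \phi[\ga,\ga]$. For $\phi \in \E(K)_{\tr}$ we let $\Tr(\phi)$ be the sum of the traces of its diagonal entries.

\begin{prop} \label{prop:tr}
\begin{enumerate}
\item $\Tr$ is linear, and $\Tr(\phi\psi) = \Tr(\psi\phi)$ for $\phi \in \E(K)_{\tr}$ and $\psi \in \E(K)$.
\item $\Tr$ does not depend on the presentation or on the basis.
\item In the geometric case $\Tr$ is Tate's trace of finite potent operators.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $r = 1$, continuity shows that both sides are the sum of the family in Lemma \ref{lem:sum}. The identity follows for matrices, including rectangular ones.

(2) By Corollary \ref{cor:intr}, two presentations have the same standard field. Let $u : F^r \to F^{r'}$ be the change of coordinates. Both $u$ and $u^{-1}$ are continuous and preserve each $\mathcal{B}_i$. If $H$ and $H'$ are the matrices of (\ref{eqn:H}), then $u^\dagger = H u^{-1} H'^{-1}$. So $u$ and $u^{-1}$ are matrices over $\E(F)$, and $\Tr(u \phi u^{-1}) = \Tr(\phi)$ by (1).

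(3) Tate's trace is the usual one in finite dimension, it vanishes on nilpotent operators, and it is additive for an invariant subspace and its quotient \cite{Ta}. We treat all $\phi \in \Mat_r(\E(F)_{\tr})$, for all $r$, by induction on $n$. The case $n = 0$ is clear. By Lemma \ref{lem:block} there is $N > 0$ with $\phi(F^r) \subset t^{-N} O^r$ and $\phi(t^N O^r) = 0$. Neither trace changes when we pass to the induced operator on $t^{-N} O^r / t^N O^r$. That operator lies in $\Mat_{2Nr}(\E(\bar{F})_{\tr})$.
\end{proof}

Write $I = \{i_1 < \cdots < i_d\}$. Beilinson's construction, in the form of \cite[Definition 1]{Br1}, applies to any $\k$-ring $E$ with $d$ pairs of ideals satisfying $E = E_{i,1} + E_{i,2}$, and with a functional $\Tr$ on $E_{\tr}$ that vanishes on $[E_{\tr}, E]$. By Theorem \ref{thm:cub} and Proposition \ref{prop:tr} we obtain a canonical functional
\[ \Res^{\mathrm{BT}}_{K/\k} : \Omega^d_{K/\k} \to \k . \]
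For a TLF over a perfect field it is the functional of \cite{Ye2}, by Theorem \ref{thm:comp} and Proposition \ref{prop:tr}(3).

We need Braunling's explicit formula \cite[Theorems 2, 4 and 5, and Section 6]{Br1}; see also \cite{Br2}. It says that if $P_i \in E_{i,1}$ are commuting idempotents with $1 - P_i \in E_{i,2}$, then for commuting $f_0, \ldots, f_d$
\begin{equation} \label{eqn:br}
\Res^{\mathrm{BT}}(f_0 \, \d f_1 \cdots \d f_d) = \sum_{w \in S_d} \sgn(w) \Tr \bigl( f_0 \, [P_{i_1}, f_{w(1)}] \cdots [P_{i_d}, f_{w(d)}] \bigr) .
\end{equation}
In \cite{Br1} the formula has a factor $(-1)^d$, and is written with the operators $P^- \operatorname{ad}(f) P^+ - P^+ \operatorname{ad}(f) P^-$ on $E$, where $P^+ = P$ and $P^- = 1 - P$. Such an operator is left multiplication by $-[P,f]$. Beilinson's construction involves a conventional overall sign. We use the normalization of \cite{Br1}, which is the one presupposed in \cite[Proposition 5.8]{Ye2}.

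We view elements of $K$ as matrices in $\Mat_r(F)$. The derivation $\partial_i := t_i \, \partial / \partial t_i$ acts on matrices entrywise.

\begin{thm} \label{thm:res}
For all $f_0, \ldots, f_d \in K$,
\[ \Res^{\mathrm{BT}}_{K/\k}(f_0 \, \d f_1 \cdots \d f_d) = \sum_{w \in S_d} \sgn(w) \ct \tr \bigl( f_0 \, \partial_{i_1}(f_{w(1)}) \cdots \partial_{i_d}(f_{w(d)}) \bigr) . \]
If $f_1, \ldots, f_d \in F$, this equals $\ct \bigl( \tr_{K/F}(f_0) \cdot \det(\partial_{i_l} f_m)_{l,m} \bigr)$.
\end{thm}

\begin{proof}
By (\ref{eqn:br}) it suffices to show that the trace of $\phi := f_0 \, [P_{i_1}, f_1] \cdots [P_{i_d}, f_d]$ is $\ct \tr (f_0 \, \partial_{i_1}(f_1) \cdots \partial_{i_d}(f_d))$.

Expand $f_l = \sum_{c \in \Z^I} f_{l,c} \, t^c$ with $f_{l,c} \in \Mat_r(\k)$. Let $\theta : \Z \to \{0,1\}$ be the indicator function of $\N$. For $z \in \k^r$ we have
\[ [P_i, f_l](z \, t^\ga) = \sum_c \bigl( \theta(\ga_i + c_i) - \theta(\ga_i) \bigr) f_{l,c} \, z \, t^{\ga + c} . \]
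So the matrix $\phi[\ga,\ga] \in \Mat_r(\k)$ is
\[ \sum_{c^0 + \cdots + c^d = 0} f_{0,c^0} \cdots f_{d,c^d} \prod_{l=1}^d \bigl( \theta(\ga_{i_l} + b_l + c^l_{i_l}) - \theta(\ga_{i_l} + b_l) \bigr) , \]
where $b_l$ is the $i_l$-th coordinate of $c^{l+1} + \cdots + c^d$.

By (N1), each element $N e_s$ is a sum of elements of $\supp(f_0), \ldots, \supp(f_d)$ in finitely many ways. Hence the family of products $f_{0,c^0} \cdots f_{d,c^d}$, indexed by the tuples with sum $0$, is summable. Each tuple contributes for only finitely many $\ga$, with integer coefficients. We may therefore sum over $\ga$ first.

The $l$-th factor depends only on $\ga_{i_l}$, and $\sum_{m \in \Z} (\theta(m + c) - \theta(m)) = c$ for $c \in \Z$. Thus
\[ \Tr(\phi) = \sum_{c^0 + \cdots + c^d = 0} c^1_{i_1} \cdots c^d_{i_d} \, \tr(f_{0,c^0} \cdots f_{d,c^d}) , \]
which is the required constant term. The last assertion holds because elements of $F$ are scalar matrices.
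\end{proof}

\begin{cor} \label{cor:conj}
Let $K$ be an $n$-dimensional TLF over a perfect field $\k$, and let $\operatorname{can} : \Omega^n_{K/\k} \to \Omega^{n,\mathrm{sep}}_{K/\k}$ be the canonical surjection. Then $\Res^{\mathrm{BT}}_{K/\k} = \Res^{\mathrm{TLF}}_{K/\k} \circ \operatorname{can}$. In particular $\Res^{\mathrm{BT}}_{K/\k}$ is continuous.
\end{cor}

\begin{proof}
Choose a parametrization $K = \k'((t_1, \ldots, t_n)) = \k' \otimes_\k F$. By continuity and uniformization \cite[Theorem 5.4]{Ye2}, for $x \in K$ we have
\[ \Res^{\mathrm{TLF}}_{K/\k}(x \dlog t_1 \cdots \dlog t_n) = \tr_{\k'/\k}(x_0) = \ct(\tr_{K/F}(x)) . \]
For $f \in F$ the equality $\d f = \sum_i \partial_i(f) \dlog t_i$ holds in $\Omega^{1,\mathrm{sep}}_{K/\k}$, because both sides are continuous in $f$ and agree on monomials. So by Theorem \ref{thm:res} the two functionals agree on the forms $f_0 \, \d f_1 \cdots \d f_n$ with $f_0 \in K$ and $f_1, \ldots, f_n \in F$. These forms span $\Omega^n_{K/\k}$, since $K/F$ is finite and separable.
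\end{proof}

This proves Conjectures 0.9 and 5.7 of \cite{Ye2}. Together with \cite{BGW1}, it supplies both hypotheses needed for the geometric consequences described in \cite[Remark 6.11]{Ye2}.

\begin{rem}
In the arithmetic case with $n = 2$ and $\k$ a $p$-adic field, Theorem \ref{thm:res} gives $\Res^{\mathrm{BT}}(x \dlog t) = \ct(\tr_{K/F}(x))$. Up to a sign convention, this is Morrow's relative residue map \cite{Mo}.

Over an imperfect field the residue can vanish identically, as it already does in Tate's setting. This happens for $K = \k' \otimes_\k F$ with $\k'/\k$ inseparable.
\end{rem}

\section{Changing the Topology} \label{sec:top}

In this section we are in the geometric case.

\begin{proof}[Proof of Theorem \textup{\ref{thm:C}}]
Theorem \ref{thm:comp} shows that (i) implies (ii). Clearly (ii) implies (iv). It also implies (iii), since $\E(K)$ contains the operator $x \mapsto \lambda(x) \cdot 1$.

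Fix a system of uniformizers $(a_1, \ldots, a_n)$. We claim that (iii) and (iv) each give a nonzero functional $\mu$ that is continuous for both topologies. In case (iii) the kernel of the operator is open for both topologies, because finite dimensional subspaces of $K$ are discrete. Take any nonzero $\mu$ vanishing on this kernel. In case (iv) take $\mu(x) := \Res^{\mathrm{BT}}(x \dlog a_1 \cdots \dlog a_n)$, and use Corollary \ref{cor:conj}.

Let $f$ and $f'$ be the parametrizations for $\tau_{\bsi}$ and $\tau_{\bsi'}$ that send $t_i$ to $a_i$. For $y \in K$, the functional $x \mapsto \mu(y \cdot (f(x) - f'(x)))$ is continuous and vanishes on Laurent polynomials. So it is zero. As $y$ is arbitrary, $f = f'$, and (i) holds.
\end{proof}

Now $\k$ is arbitrary, and we use the notation $F = \bar{F}((t))$ of Section \ref{sec:lat}. The ring $\OO_1(K)$, with maximal ideal $\m$, does not depend on the presentation, since a field is complete for at most one discrete valuation (F.~K.~Schmidt; see \cite[Section 1.1]{BGW1}). It is finite and free over $O$. We give each $\OO_1(K)/\m^l$ the product topology of a finite $\bar{F}$-module.

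\begin{lem} \label{lem:open}
A $\k$-subspace $U \subset K$ is open iff for every $x \in K^\times$, the set $\OO_1(K) \cap x^{-1} U$ is the preimage of an open subspace of some $\OO_1(K)/\m^l$.
\end{lem}

\begin{proof}
Choose the basis so that $\OO_1(K) = O^r$. If $U$ is open then $x^{-1} U$ contains some $U_A$, and $O^r \cap U_A$ is such a preimage. Conversely, taking $x = t^b$ we see that $U$ contains some $t^N O^r$, and meets each $t^b \bar{F}^r$ in an open subspace. Hence it contains some $U_A$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:D}(1)}]
Consider the statement that all finite $\k$-ring homomorphisms $F \to A$ induce the same product topology on $A$. Call it $(\mathrm{a}_n)$ when $A$ ranges over fields, and $(\mathrm{b}_n)$ when $A$ ranges over artinian local rings. Statement $(\mathrm{b}_0)$ is trivial. By Lemma \ref{lem:open}, $(\mathrm{b}_{n-1})$ implies $(\mathrm{a}_n)$. This settles $n \le 1$.

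It remains to deduce $(\mathrm{b}_n)$ from $(\mathrm{a}_n)$ when $[\k : \k^p] < \infty$. Let $L$ be the residue field of $A$. For a large power $q$ of $p$, the $q$-th power map of $A$ factors through a ring homomorphism $\iota : L \to A$.

Let $\Phi$ be the $q$-th power map of $F$. Through $\Phi$, the field $F$ is a finite free $F$-module. A basis is given by the elements $c \, t^\ga$, where $c$ runs over a basis of $\k$ over $\k^q$ and $0 \le \ga_i < q$. The support of $\sum c \, t^\ga x_{c,\ga}^q$ is $\bigcup (\ga + q \supp(x_{c,\ga}))$, so the product topology for this basis is the usual topology of $F$.

Thus $f : F \to A$ induces the same topology as $f \circ \Phi = \iota \circ \bar{f}$, where $\bar{f} : F \to L$ is the reduction. This is the product topology of $A$ as an $L$-module through $\iota$, with $L$ topologized by $\bar{f}$. By $(\mathrm{a}_n)$ it does not depend on $f$.
\end{proof}

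For the remainder assume that $n \ge 2$, and that $\chr \k = 0$ or $[\k : \k^p] = \infty$. In particular $\k$ is infinite.

\begin{lem} \label{lem:unc}
The $\bar{F}$-module $\Omega^1_{\bar{F}/\k}$ has uncountable rank.
\end{lem}

\begin{proof}
In characteristic $0$ the rank is the transcendence degree. The uncountable field $\Q((t_n))$ is linearly disjoint from $\k$ over $\Q$, so this degree is uncountable.

In characteristic $p$ it suffices to show that $\bar{F}$ has uncountable dimension over $\k \bar{F}^p$. Choose distinct elements $c_0, c_1, \ldots$ of a $p$-basis of $\k$, and let the derivations $\partial/\partial c_m$ act on $\bar{F}$ coefficientwise. Each element of $\k \bar{F}^p$ is killed by almost all of them.

Take an uncountable family of infinite sets $J \subset \N$ with pairwise finite intersections, and put $x_J := \sum_{m \in J} c_m t_n^m$. Consider a finite relation $\sum_J a_J x_J = 0$ over $\k \bar{F}^p$. Applying $\partial/\partial c_m$ for a large $m \in J$ gives $a_J t_n^m = 0$. So the $x_J$ are linearly independent.
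\end{proof}

\begin{lem} \label{lem:aut}
Let $Z \subset F$ be countable. There are an element $b \in \bar{F}$ and operators $D_0 = 1, D_1, D_2, \ldots$ on $\bar{F}$, acting coefficientwise on $F$, such that for every $y \in tO$:
\begin{enumerate}
\item $g_y(x) := \sum_m y^m D_m(x)$ is a $\k$-ring automorphism of $F$ that fixes $t$ and every element of $Z$, and $g_y(b) = b + y$.
\item Acting on coordinates, $g_y$ is a ring automorphism of $K = F^r$.
\end{enumerate}
\end{lem}

\begin{proof}
We add the structure constants of $K$ to $Z$, so that (2) follows from (1).

Choose elements $b_\xi \in \bar{F}$ whose differentials are a basis of $\Omega^1_{\bar{F}/\k}$. Since $\bar{F}/\k$ is separable, they are algebraically independent, and $\bar{F}$ is formally \'etale over $\k(\{b_\xi\})$ \cite[Section 26]{Ma}. So for each $\xi$ there is a $\k$-ring homomorphism $h_\xi : \bar{F} \to \bar{F}[[T]]$, congruent to the identity modulo $T$, that sends $b_\xi$ to $b_\xi + T$ and fixes the other $b_\eta$.

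Each $z \in \bar{F}$ is fixed by all but countably many $h_\xi$. In characteristic $0$ this is because $z$ is algebraic over a field generated over $\k$ by finitely many $b_\eta$. In characteristic $p$, for each power $q$ of $p$ the element $z$ lies in a field generated over $\k \bar{F}^q$ by finitely many $b_\eta$. For all other indices $\xi$ we have $h_\xi(z) \equiv z$ modulo $T^q$.

By Lemma \ref{lem:unc}, some $h_\xi = \sum_m D_m T^m$ fixes all $t$-coefficients of all elements of $Z$. Put $b := b_\xi$. Then $g_y$ is a ring homomorphism with the stated values. It is bijective, since it induces the identity on each $t^a O / t^{a+1} O$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:D}(2)}]
The intersection clearly contains $K$. We prove more than the converse: if $g \phi g^{-1}$ is continuous for all $g \in G$, then $\phi \in K$.

Let $\psi$ be a matrix entry of $\phi$. Apply Lemma \ref{lem:aut} to the set $Z$ of all monomials $t^\ga$ and their images $\psi(t^\ga)$. The continuous operators $g_y \psi g_y^{-1}$ and $\psi$ agree on monomials, so they are equal. Evaluating $\psi g_y = g_y \psi$ at $b$ gives
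\[ \psi(y) = \sum_{m \ge 1} y^m D_m(\psi(b)) \quad \text{for all } y \in tO . \]
Replace $y$ by $cy$ with $c \in \k$. Modulo any power of $t$, both sides are polynomials in $c$, and the left side is linear. As $\k$ is infinite, $\psi(y) = y \, D_1(\psi(b))$.

The same argument applies to $\phi \circ t^{-N}$. So on each $t^{1-N} O$ the operator $\psi$ is multiplication by an element of $F$, and these elements must all be equal. Hence $\phi$ is $F$-linear, for every presentation of $K$.

Given $x \in K^\times$, choose $N$ with $t^N x \in \m$. By Lemma \ref{lem:open}, the inclusion $\bar{F}((t^N x)) \subset K$ is another presentation of the same topology. So $\phi$ commutes with $t^N x$ as well as with $t$, and hence with $x$. Thus $\phi \in K$.

Next, $\Omega^n_{K/\k}$ is additively generated by the forms $\omega = y \, t^{-N} f_0 \, \d f_1 \cdots \d f_n$ with $y \in tO$ and $f_l \in K$. Apply Lemma \ref{lem:aut} to the set $Z$ of coordinates of $f_0, \ldots, f_n$, and put $\eta := b \, t^{-N} f_0 \, \d f_1 \cdots \d f_n$. Then $\omega = g_y(\eta) - \eta$. So every $G$-invariant functional vanishes.

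Finally, Beilinson's construction and Tate's trace are compatible with conjugation. Hence the residue functional of $G$-stable data is $G$-invariant, and therefore zero.
\end{proof}

\begin{cor}
Let $K$ be a local field of dimension $n \ge 2$ over a field $\k$ of characteristic $0$. Then $\bigcap_{\bsi} \E_{\bsi}(K) = K$, where $\bsi$ runs over all algebraic systems of liftings.
\end{cor}

\begin{proof}
Each of these rings contains $K$. The group $G$ permutes the systems of liftings, and $g \, \E_{\bsi}(K) \, g^{-1} = \E_{g(\bsi)}(K)$. Now use Theorems \ref{thm:comp} and \ref{thm:D}(2).
\end{proof}

\end{document}
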